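\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\F}{\mathbb{F}}

\title{Larger sunflower-free families:\\ Avoiding equal pairwise intersections\\ and equal pairwise least common multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
We show that, for large $n$, there are families of at least $1.568^n$ subsets of $\{1,\dots,n\}$ containing no sunflower with three petals. For this problem of Erd\H{o}s and Szemer\'edi, the best published base was $1.551$, dating from 1997, and the base $1.554$ had been announced. We also construct subsets of $\{1,\dots,N\}$ in which no three elements have equal pairwise least common multiples, and whose reciprocals sum to at least $(\log N)^c$ for an absolute constant $c>1/2$. For this problem of Erd\H{o}s, the previous exponent was $0.438\dots$, and $1/2$ is the limit of the natural construction from cancellative families.
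\end{abstract}

\section{Introduction}

How many subsets of an $n$-element set can one choose without creating a sunflower? This is a classical question of extremal set theory, posed by Erd\H{o}s and Szemer\'edi \cite{ES} in 1978. Three distinct sets $A,B,C$ form a \emph{sunflower} if $A\cap B=A\cap C=B\cap C$. Write $F(n)$ for the largest size of a family of subsets of $\{1,\dots,n\}$ in which no three members form a sunflower. The exponential growth rate of $F(n)$ is known as the sunflower-free capacity.

Erd\H{o}s and Szemer\'edi conjectured that this capacity is smaller than $2$. By a reduction of Alon, Shpilka and Umans \cite{ASU}, their conjecture follows from the cap set theorem of Ellenberg and Gijswijt \cite{EG}. Naslund and Sawin \cite{NS} gave a direct proof with the base $3/2^{2/3}\approx 1.890$. Very recently, Buci\'c, He and Lee \cite{BHL} proved the conjecture for any number of petals, and Della Fiore (see Costa and Della Fiore \cite{CD}) showed that
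\[F(n)\le 1.851^n\]
for large $n$.

Lower bounds have seen much less movement. In 1997, Deuber, Erd\H{o}s, Gunderson, Kostochka and Meyer \cite{DEGKM} proved
\begin{equation}\label{eq-old}
F(n)\ge 1.551^{n-o(n)}.
\end{equation}
The only later improvement that we know of is the base $1.554$, from an unpublished manuscript of Naslund quoted in \cite{NS}. Our first result improves on both.

\begin{theorem}\label{thm-sets}
For all sufficiently large $n$, we have $F(n)\ge 1.568^n$.
\end{theorem}

Our second result concerns a number-theoretic relative of the sunflower problem, raised by Erd\H{o}s \cite{E} in 1970. Let $f(N)$ be the maximum of $\sum_{m\in M}1/m$ over all $M\su\{1,\dots,N\}$ containing no three distinct integers whose three pairwise least common multiples coincide. Tang and Zhang \cite{TZ} bounded $f(N)$ from both sides in terms of the sunflower-free capacity. Together with the bounds above, their results give
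\[(\log N)^{0.438}\le f(N)\le(\log N)^{0.851}\]
for large $N$.

\begin{theorem}\label{thm-lcm}
There is an absolute constant $c>1/2$ such that $f(N)\ge(\log N)^c$ for all sufficiently large $N$.
\end{theorem}

The proof allows $c=0.50003$. The margin over $1/2$ is tiny, but $1/2$ is a natural barrier, for the following reason. After passing to complements, a sunflower becomes a triple with equal pairwise unions. One way to exclude such triples is to make the family \emph{cancellative}, meaning that $A\cup B=A\cup C$ always implies $B=C$. An upper bound of Frankl and F\"uredi \cite{FF} and a matching construction of Tolhuizen \cite{To} show that, for fixed $0<a\le 1$, the maximum of $\sum_A a^{|A|}$ over cancellative families on $n$ points is $(1+a/2)^{n+o(n)}$. Taking $a=1$ gives the base $3/2$ for $F(n)$. Letting $a\to0$ gives the exponent $1/2$ for $f(N)$, by the argument in Section \ref{sect-deduction}. Theorem \ref{thm-lcm} shows that this is not the true exponent.

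We combine two known techniques. The first is Tolhuizen's use of a random linear code. The second is the product construction for cap sets due to Calderbank and Fishburn \cite{CF} and Edel \cite{Ed}, developed further by Tyrrell \cite{Ty}, in which three small sets are glued along a so-called admissible set. Large admissible sets have been found by computer. The one found by Romera-Paredes et al.\ \cite{RP} has $237984$ words of length $24$, and gluing the six-point designs of Section \ref{sect-blocks} along it would give a base of about $1.560$. Our main point is that Tolhuizen's argument can be applied to the parts of a building block, and hence recursively. It permits blocks whose members have different sizes, at the price of counting some members only half. Two blocks with $11$ and $16$ words then suffice to do better, and both are checked by hand below. Random linear maps also appear in a recent cap set construction of Lu \cite{Lu}.

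We do not determine the true growth rate in either problem, and we do not expect our constants to be optimal.

Section \ref{sect-overview} sets up the method and states the propositions describing our building blocks. Theorems \ref{thm-sets} and \ref{thm-lcm} are derived from them in Section \ref{sect-deduction}, and the blocks are given in Section \ref{sect-blocks}.

\medskip
\textit{Notation.} We write $[n]=\{1,\dots,n\}$, and logarithms are natural. Subsets of $[n]$ are identified with vectors in $\F_2^n$, so that $B+C$ is the symmetric difference of $B$ and $C$. A triple is \emph{constant} if its three entries are equal. The weight of a set of weighted elements is the sum of their weights.

\section{Proof Overview}\label{sect-overview}

We work with a weighted form of the Shannon capacity of a hypergraph (see \cite{CFTZ} for the unweighted notion).

\begin{definition}
A \emph{system} is a non-empty finite set $X$ with a weight function $w:X\to(0,\infty)$ and a set of \emph{bad} triples in $X^3$. The set of bad triples must contain all constant triples and be invariant under permuting the three entries. A subset $I\su X$ is \emph{free} if every bad triple in $I^3$ is constant. We write $\alpha(X)$ for the largest weight of a free subset.
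\end{definition}

A non-empty subset of a system is again a system. In a product of systems, weights multiply, and a triple is bad if it is bad in every coordinate. Products of free sets are free, so $\alpha(X\times Y)\ge\alpha(X)\alpha(Y)$. By Fekete's lemma, the \emph{capacity}
\[\Theta(X)=\lim_{n\to\infty}\alpha(X^n)^{1/n}\]
exists. It satisfies $\alpha(X)\le\Theta(X)\le w(X)$ and $\Theta(X^m)=\Theta(X)^m$. It cannot increase when we delete elements or lower weights, and multiplying all weights by $\lambda$ multiplies it by $\lambda$.

Two systems will be central. In both of them, a triple is bad if and only if it obeys the following rule:
\begin{equation}\label{eq-rule}
\text{whenever one of the three entries is $0$, the other two entries are equal.}
\end{equation}
The first is $C_a=\{0,1\}$, with $w(0)=1$ and $w(1)=a$. The elements of $C_a^n$ are the sets $A\su[n]$, with weights $a^{|A|}$. A triple $(A,B,C)$ is bad exactly when $A\cup B=A\cup C=B\cup C$, and in that case
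\begin{equation}\label{eq-bad}
B+C\su A\su B\cup C.
\end{equation}
The complements of the members of a free set contain no sunflower, so $F(n)\ge\alpha(C_1^n)$.

The second is the \emph{sign system} $S(a,b,c)=\{0,+,-\}$, with $w(0)=a$, $w(+)=b$ and $w(-)=c$. The free subsets of its powers are the admissible sets of \cite{Ed,Ty}. To prove Theorem \ref{thm-sets}, we find a sign system inside $C_1^6$, and then find new sign systems inside small powers of a sign system.

\begin{proposition}\label{prop-blocks}
For every $z>0$, the following inequalities hold.
\begin{itemize}
\item[(i)] $\Theta(C_1)^6\ge\Theta(S(6,\,21/2,\,10))$.
\item[(ii)] $\Theta(S(z,1,1))^3\ge\Theta(S(3z^2,\,3z+1/2,\,3z+1/2))$.
\item[(iii)] $\Theta(S(z,1,1))^4\ge\Theta(S(6z^2,\,4z+1/2,\,4z+1/2))$.
\end{itemize}
\end{proposition}

Theorem \ref{thm-lcm} depends on $\Theta(C_a)$ for small $a$, and requires a different block.

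\begin{proposition}\label{prop-sparse}
There is some $a>0$ with $\log\Theta(C_a)>0.50003\cdot a$.
\end{proposition}

Both propositions rest on two general ways of bounding the capacity of a system by the capacities of its parts. The first is the usual product construction, in our language.

\begin{proposition}\label{prop-substitution}
Let $\pi:X\to Y$ be a surjective map between systems which sends bad triples to bad triples. If every $y\in Y$ has weight at most $\Theta(\pi^{-1}(y))$, then $\Theta(X)\ge\Theta(Y)$.
\end{proposition}

The second extends Tolhuizen's argument \cite{To}. It applies to any partition of $X$, encoded by a map $h$ to a vector space. An element $x$ loses weight only to the extent that its two partners in a bad triple can lie in different parts.

\begin{proposition}\label{prop-hash}
Let $X$ be a system, let $V$ be a finite vector space over $\F_2$, and let $h:X\to V$ be any map. For each $x\in X$, let $D_x\su V$ be a subspace containing $h(y)+h(z)$ for all bad triples $(x,y,z)$. For $v\in h(X)$, let $X_v$ be the system $h^{-1}(v)$ with the weights $w'(x)=2^{-\dim D_x}w(x)$. Then
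\[\Theta(X)\ge\sum_{v\in h(X)}\Theta(X_v).\]
\end{proposition}

For example, if $X=C_a$ and $h$ is the identity, we can take $D_0=\{0\}$ and $D_1=\F_2$, and we recover Tolhuizen's bound $\Theta(C_a)\ge1+a/2$. Our gains come from maps $h$ that are neither linear nor injective.

To prove Proposition \ref{prop-hash}, we restrict $X^n$ to a slice on which $\dim D_{x_1}+\dots+\dim D_{x_n}$ is constant, and then to a coset of a random linear code. Slicing a power of a building block along an additive function is a standard step in constructions of progression-free sets, see \cite{Be,EHPS}. The rest of this section contains the proofs of Propositions \ref{prop-substitution} and \ref{prop-hash}, which share the following observation.

\begin{fact}\label{fact-products}
For systems $X_1,\dots,X_k$ and $0<\eta<1$, there is $\delta>0$ such that
\[\alpha(X_{i_1}\times\dots\times X_{i_n})\ge\delta\eta^n\,\Theta(X_{i_1})\dotsm\Theta(X_{i_n})\]
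for all $n\ge1$ and all $i_1,\dots,i_n\in[k]$.
\end{fact}

\begin{proof}
For each $i$, the definition of $\Theta(X_i)$ provides $0<\delta_i\le1$ with $\alpha(X_i^m)\ge\delta_i(\eta\Theta(X_i))^m$ for all $m\ge1$. Group equal factors together and take $\delta=\delta_1\dotsm\delta_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-substitution}]
Fix $0<\eta<1$, and apply Fact \ref{fact-products} to the fibres of $\pi$. Let $J\su Y^n$ be a free set of weight $\alpha(Y^n)$. For each $y\in J$, choose a free set $I_y\su\pi^{-1}(y_1)\times\dots\times\pi^{-1}(y_n)$ of weight at least $\delta\eta^nw(y)$. A bad triple in $\bigcup_{y\in J}I_y$ projects to a bad triple in $J$, which is constant. So the triple lies in a single set $I_y$, and is itself constant. Hence $\alpha(X^n)\ge\delta\eta^n\alpha(Y^n)$. Take $n$-th roots, let $n\to\infty$, and then let $\eta\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-hash}]
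Write $\theta=\sum_v\Theta(X_v)$ and $k=\dim V$, and fix $0<\eta<1$. For $x\in X^n$, put
\[h(x)=(h(x_1),\dots,h(x_n))\in V^n,\qquad D_x=D_{x_1}\times\dots\times D_{x_n},\qquad w'(x)=2^{-\dim D_x}w(x).\]
In each non-empty fibre of $h:X^n\to V^n$, choose a free set of largest $w'$-weight, and let $I$ be the union of these sets. Summing the bound of Fact \ref{fact-products} over the fibres gives $w'(I)\ge\delta\eta^n\theta^n$, with $\delta>0$ independent of $n$. As $0\le\dim D_x\le kn$, there is an $r$ for which the slice $I_r=\{x\in I\mid\dim D_x=r\}$ satisfies
\[w(I_r)=2^rw'(I_r)\ge2^r\cdot\frac{\delta\eta^n\theta^n}{kn+1}.\]

Let $L:V^n\to\F_2^{r+1}$ be a uniformly random linear map. For each $x\in I_r$, the probability that $\ker L$ contains a non-zero vector of $D_x$ is at most $(2^r-1)2^{-r-1}<1/2$. We can therefore fix $L$ such that the elements $x\in I_r$ with $D_x\cap\ker L=\{0\}$ have total $w$-weight at least $w(I_r)/2$. Split these elements into $2^{r+1}$ classes according to the value of $L(h(x))$, and let $I^*$ be the heaviest class. Then
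\[w(I^*)\ge2^{-r-2}w(I_r)\ge\frac{\delta\eta^n\theta^n}{4(kn+1)}.\]

We claim that $I^*$ is free. If $(x,y,z)$ is a bad triple in $I^*$, then $h(y)+h(z)$ lies both in $D_x$ and in $\ker L$, so $h(y)=h(z)$. By symmetry, $h(x)=h(z)$ as well. Thus $x,y,z$ all belong to the free set chosen in one fibre, and so $x=y=z$. This proves $\alpha(X^n)\ge w(I^*)$, and therefore $\Theta(X)\ge\eta\theta$. Finally, let $\eta\to1$.
\end{proof}

\section{Deduction of main results}\label{sect-deduction}

We now derive the two theorems from Propositions \ref{prop-blocks} and \ref{prop-sparse}. For the first theorem, we apply parts (iii) and (ii) of Proposition \ref{prop-blocks} in turn, which leads back to the sign system we started from.

\begin{proof}[Proof of Theorem \ref{thm-sets}]
Put $G(z)=\Theta(S(z,1,1))$. This function is positive, finite and non-decreasing. We first note that
\begin{equation}\label{eq-symmetrize}
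\Theta(S(a,b,c))\ge\Theta\big(S(a,\sqrt{bc},\sqrt{bc})\big)=\sqrt{bc}\cdot G\big(a/\sqrt{bc}\big).
\end{equation}
Indeed, let $w$ and $\overline w$ be the weights on $\{0,+,-\}^n$ coming from these two sign systems, respectively. Every word $x$ satisfies $w(x)+w(-x)\ge2\sqrt{w(x)w(-x)}=2\overline w(x)$. If $I$ is free, then so is $-I$, and one of these two sets has $w$-weight at least $\overline w(I)$.

Let $g=G(7/12)$. Proposition \ref{prop-blocks}(iii) with $z=7/12$ and Proposition \ref{prop-blocks}(ii) with $z=49/68$ give
\[g^4\ge\frac{17}{6}\cdot G\Big(\frac{49}{68}\Big)\qquad\text{and}\qquad G\Big(\frac{49}{68}\Big)^3\ge\frac{181}{68}\cdot G\Big(\frac{7203}{12308}\Big)\ge\frac{181}{68}\cdot g,\]
where the last step uses $7203/12308>7/12$. Cubing the first inequality, inserting the second, and dividing by $g$, we get
\[g^{11}\ge\Big(\frac{17}{6}\Big)^3\cdot\frac{181}{68}=\frac{52309}{864}>60.5>1.451^{11}.\]
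Since $6/\sqrt{105}>7/12$, Proposition \ref{prop-blocks}(i) and (\ref{eq-symmetrize}) now yield
\[\Theta(C_1)^6\ge\sqrt{105}\cdot g>10.246\cdot1.451>14.866>1.568^6.\]
Hence $F(n)\ge\alpha(C_1^n)\ge1.568^n$ for all large $n$.
\end{proof}

To pass from sets to integers, we group the primes into buckets as in the work of Tang and Zhang \cite{TZ}.

\begin{proof}[Proof of Theorem \ref{thm-lcm}]
Let $c=0.50003$, take $a$ as in Proposition \ref{prop-sparse}, and fix $\eps>0$ so small that
\[c'=\frac{1-\eps}{a+\eps}\cdot\log\Theta(C_a)>c.\]
Going through the primes larger than $1/\eps$ in increasing order, divide them into consecutive sets $R_1,R_2,\dots$ with $a\le\sum_{p\in R_i}1/p\le a+\eps$. Let $N$ be large, and put $n=\lfloor(1-\eps)(\log\log N)/(a+\eps)\rfloor$. By Mertens' estimate $\sum_{p\le x}1/p=\log\log x+O(1)$, we have
\[\sum_{1/\eps<p\le N^{1/n}}\frac1p=\log\log N-\log n+O_\eps(1)>n(a+\eps).\]
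So all primes in $R_1\cup\dots\cup R_n$ are at most $N^{1/n}$.

Let $I\su C_a^n$ be a free set of weight $\alpha(C_a^n)$. Let $M$ consist of all products $\prod_{i\in A}p_i$ with $A\in I$ and $p_i\in R_i$ for $i\in A$. Then $M\su[N]$, and
\[\sum_{m\in M}\frac1m\ge\sum_{A\in I}a^{|A|}=\Theta(C_a)^{n-o(n)}=(\log N)^{c'-o(1)}\ge(\log N)^c.\]
Suppose that three elements of $M$ have equal pairwise least common multiples. Then their index sets have equal pairwise unions. As $I$ is free, all three have the same index set $A$. For each $i\in A$, each of the three integers has exactly one prime factor in $R_i$. No prime divides exactly one of the three integers, so these prime factors coincide. The three integers are therefore equal, which shows that $f(N)\ge(\log N)^c$.
\end{proof}

\section{Construction of the building blocks}\label{sect-blocks}

It remains to prove Propositions \ref{prop-blocks} and \ref{prop-sparse}. The three blocks for Proposition \ref{prop-blocks} all have the shape described in the next lemma.

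\begin{lemma}\label{lem-block}
Let $X_0,X_+,X_-$ be disjoint non-empty subsets of a system $X$. For $\sigma\in\{+,-\}$, let $T_\sigma\su X_\sigma$ be non-empty with $|X_\sigma\setminus T_\sigma|\le1$. Suppose that the following conditions hold.
\begin{itemize}
\item[(a)] Every bad triple in $X_0\times X_0\times(X_0\cup X_+\cup X_-)$ is constant.
\item[(b)] For each $\sigma\in\{+,-\}$, every bad triple in $T_\sigma\times T_\sigma\times X_\sigma$ is constant.
\item[(c)] There is no bad triple in $X_0\times X_+\times X_-$.
\end{itemize}
Then $\Theta(X)\ge\Theta(S(w(X_0),w_+,w_-))$, where $w_\sigma=w(T_\sigma)+w(X_\sigma\setminus T_\sigma)/2$.
\end{lemma}

\begin{proof}
In a sign system, the triples that are not bad are the permutations of $(0,0,+)$, $(0,0,-)$ and $(0,+,-)$. By (a) and (c), the map sending $X_0,X_+,X_-$ to $0,+,-$ therefore sends bad triples to bad triples. By Proposition \ref{prop-substitution}, it suffices to show that $\Theta(X_0)\ge w(X_0)$ and $\Theta(X_\sigma)\ge w_\sigma$. The first inequality holds because $X_0$ is free by (a).

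For the second, let $h:X_\sigma\to\F_2$ be the indicator function of $X_\sigma\setminus T_\sigma$. Consider a bad triple $(x,y,z)$ in $X_\sigma$ with $x\in T_\sigma$. By (b), it is either constant or has $y,z\notin T_\sigma$, and in both cases $h(y)=h(z)$. So Proposition \ref{prop-hash} applies with $D_x=\{0\}$ for $x\in T_\sigma$ and $D_x=\F_2$ otherwise. The fibres of $h$ are free, and we obtain $\Theta(X_\sigma)\ge w_\sigma$.
\end{proof}

The first block uses the design of ten triples on six points. Its relevance to sunflowers goes back to Abbott, Hanson and Sauer \cite{AHS}, and the same design, its complement and the singletons underlie the cap set constructions in \cite{CF,Ed}. Lemma \ref{lem-block} lets us add the whole ground set as a further member.

\begin{proof}[Proof of Proposition \ref{prop-blocks}(i)]
We work in $X=C_1^6$. Let
\[T_+=\{123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246\},\]
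and let $T_-$ consist of the other ten $3$-subsets of $[6]$. Every pair of points lies in exactly two members of $T_+$, and hence also in exactly two members of $T_-$. No two members of $T_+$ are disjoint. Let $X_0$ consist of the six singletons, and put $X_+=T_+\cup\{[6]\}$ and $X_-=T_-$. We check the conditions of Lemma \ref{lem-block}, using (\ref{eq-bad}) throughout.

If two entries of a bad triple are singletons, the third has at most two elements and so is not in $X_+\cup X_-$. Three singletons form a bad triple only if they are equal. This gives (a). For (c), note that $|B+C|\ge2$ for all $B\in X_+$ and $C\in X_-$, so $B+C$ is not contained in a singleton.

For (b), let $(A,B,C)$ be bad, with $A\in X_\sigma$ and $B,C\in T_\sigma$. If $B=C$, then $A\su B$ and the triple is constant. So suppose that $B\ne C$. We cannot have $A=[6]$, since then $B$ and $C$ would be disjoint members of $T_+$. Hence $|A|=3$. Now $B+C\su A$ forces $|B+C|=2$ and $A\notin\{B,C\}$. So $A,B,C$ are three distinct $3$-subsets of the $4$-set $B\cup C$, say $ijk$, $ijl$ and $ikl$. The pairs which extend $i$ to a member of $T_\sigma$ form a $2$-regular graph on five vertices, that is, a $5$-cycle. But this graph contains the triangle $jkl$, a contradiction.

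The lemma now applies with $w(X_0)=6$, $w_+=21/2$ and $w_-=10$.
\end{proof}

The next two blocks consist of words over $\{0,+,-\}$. For two words $x,y$, the rule (\ref{eq-rule}) says that the words completing $x,y$ to a bad triple are those matching a pattern $x\circ y$. It is computed coordinatewise from the table
\[\begin{array}{c|ccc}
\circ&0&+&-\\\hline
0&0&+&-\\
+&+&*&\pm\\
-&-&\pm&*
\end{array}\]
where $*$ matches every symbol and $\pm$ matches both non-zero symbols.

A word matches $x\circ x$ exactly when its support is contained in the support of $x$. In both blocks, the words of $X_0$ have distinct supports of some size $k$, the words of each $T_\sigma$ have distinct supports of size $k+1$, and the remaining word of $X_\sigma$ has support of size $k+2$. So conditions (a) and (b) hold for triples whose first two entries are equal, and we only need to consider distinct $x,y$.

\begin{proof}[Proof of Proposition \ref{prop-blocks}(ii)]
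In $X=S(z,1,1)^3$, let
\[X_0=\{(+,0,0),\ (0,+,0),\ (0,0,+)\},\qquad T_+=\{(0,+,-),\ (-,0,+),\ (+,-,0)\},\]
and put $X_+=T_+\cup\{(+,+,+)\}$, $T_-=-T_+$ and $X_-=-X_+$. All these sets are invariant under cyclic shifts, so we may consider pairs $x,y$ up to a simultaneous shift.

For (a), no word of the block matches $(+,0,0)\circ(0,+,0)=(+,+,0)$. For (b), no word of $X_+$ matches $(0,+,-)\circ(-,0,+)=(-,+,\pm)$, and the case of $X_-$ follows by negation. For (c), the patterns $x\circ y$ with $x\in X_+$ and $y\in X_-$ are, up to shifts, as follows.
\[\begin{array}{c|cccc}
\circ&(0,-,+)&(+,0,-)&(-,+,0)&(-,-,-)\\\hline
(0,+,-)&(0,\pm,\pm)&(+,+,*)&(-,*,-)&(-,\pm,*)\\
(+,+,+)&(+,\pm,*)&(*,+,\pm)&(\pm,*,+)&(\pm,\pm,\pm)
\end{array}\]
Each pattern forces at least two non-zero coordinates, so none is matched by a word of $X_0$. Lemma \ref{lem-block} applies with $w(X_0)=3z^2$ and $w_+=w_-=3z+1/2$.
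\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-blocks}(iii)]
We work in $X=S(z,1,1)^4$. For a word $x=(x_1,x_2,x_3,x_4)$, write $x'=(x_1,x_4,x_2,x_3)$. The block consists of the following $16$ words.
\[\begin{array}{r@{\;=\;}l@{\qquad}r@{\;=\;}l@{\qquad}r@{\;=\;}l}
\multicolumn{2}{c}{X_0}&\multicolumn{2}{c}{X_+}&\multicolumn{2}{c}{X_-}\\\hline
b&(-,+,0,0)&s&(0,+,+,+)&-s&(0,-,-,-)\\
b'&(-,0,+,0)&t&(-,0,+,-)&-t&(+,0,-,+)\\
b''&(-,0,0,+)&t'&(-,-,0,+)&-t'&(+,+,0,-)\\
c&(0,-,+,0)&t''&(-,+,-,0)&-t''&(+,-,+,0)\\
c'&(0,0,-,+)&u&(+,-,-,-)&v&(+,+,+,+)\\
c''&(0,+,0,-)&\multicolumn{4}{c}{}
\end{array}\]
Let $T_+=X_+\setminus\{u\}$ and $T_-=X_-\setminus\{v\}=-T_+$. All these sets are invariant under the rotation $x\mapsto x'$, which fixes $s$, $u$ and $v$. We consider pairs up to this rotation.

The $15$ unordered pairs of distinct words in $X_0$ form five orbits, with patterns
\begin{gather*}
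b\circ b'=(*,+,+,0),\qquad c\circ c'=(0,-,\pm,+),\\
b\circ c=(-,\pm,+,0),\qquad b\circ c'=(-,+,-,+),\qquad b\circ c''=(-,*,0,-).
\end{gather*}
None of the $16$ words matches any of these, which gives (a).

The six unordered pairs of distinct words in $T_+$ form two orbits, with patterns $s\circ t=(-,+,*,\pm)$ and $t\circ t'=(*,-,+,\pm)$. No word of $X_+$ matches either one. The corresponding patterns for $T_-$ are $(+,-,*,\pm)$ and $(*,+,-,\pm)$, and no word of $X_-$ matches them. This gives (b).

The $25$ pairs in $X_+\times X_-$ form eleven orbits, with the following patterns. The empty cells are rotations of the entries in the column of $-t$.
\[\begin{array}{c|ccccc}
\circ&-s&-t&-t'&-t''&v\\\hline
s&(0,\pm,\pm,\pm)&(+,+,\pm,*)&&&(+,*,*,*)\\
t&(-,-,\pm,*)&(\pm,0,\pm,\pm)&(\pm,+,+,*)&(\pm,-,*,-)&(\pm,+,*,\pm)\\
u&(+,*,*,*)&(*,-,*,\pm)&&&(*,\pm,\pm,\pm)
\end{array}\]
Apart from $(+,*,*,*)$ and $(*,-,*,\pm)$, every pattern forces at least three non-zero coordinates, whereas the words of $X_0$ have only two. No word of $X_0$ begins with $+$. The only word of $X_0$ whose second coordinate is $-$ is $c$, and its last coordinate is $0$. This gives (c), and Lemma \ref{lem-block} applies with $w(X_0)=6z^2$ and $w_+=w_-=4z+1/2$.
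\end{proof}

We turn to Proposition \ref{prop-sparse}. Here we split the cube into the cosets of a subspace, in a way that loses nothing compared with Tolhuizen's bound. On one of the cosets, a non-linear map then gives a gain.

\begin{proof}[Proof of Proposition \ref{prop-sparse}]
Let $m$ be large and $a=(2\log2)/m$. Partition $[6m]$ into sets $P_1,Q_1,P_2,Q_2,P_3,Q_3$ of size $m$. For a family $Y$ of subsets of $[6m]$, put $\nu(Y)=\sum_{A\in Y}(a/2)^{|A|}$. For a subspace $K\su\F_2^{6m}$, let $K[A]$ be the subspace formed by the members of $K$ that are contained in $A$.

Suppose that $Y$ lies in a coset of $K$ and carries arbitrary positive weights $\omega$. By (\ref{eq-bad}), every bad triple $(A,B,C)$ in $Y$ has $B+C\in K[A]$. Proposition \ref{prop-hash}, with $h$ the identity, therefore gives
\begin{equation}\label{eq-coset}
\Theta(Y)\ge\sum_{A\in Y}\omega(A)\cdot2^{-\dim K[A]}.
\end{equation}

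Call a set $A$ \emph{balanced} if $|A\cap P_i|\equiv|A\cap Q_i|\pmod2$ for $i=1,2,3$, and in that case let $\pi(A)\in\F_2^3$ be the vector of these three parities. From now on, let $K$ be the space of balanced sets $A$ for which $\pi(A)$ has coordinate sum $0$. Let $K_0\su K$ be the subspace on which $\pi$ vanishes.

Apply Proposition \ref{prop-hash} to $C_a^{6m}$ and the quotient map $h:\F_2^{6m}\to\F_2^{6m}/K$. By (\ref{eq-bad}), we may take $D_A$ to be the image of the space of all subsets of $A$, so that $\dim D_A=|A|-\dim K[A]$. We obtain
\begin{equation}\label{eq-sum}
\Theta(C_a)^{6m}\ge\sum_Y\Theta(Y),
\end{equation}
where $Y$ runs over the cosets of $K$, equipped with the weights $\omega(A)=(a/2)^{|A|}2^{\dim K[A]}$. By (\ref{eq-coset}), each coset satisfies $\Theta(Y)\ge\nu(Y)$, and these lower bounds add up to $(1+a/2)^{6m}$.

We improve the bound for the coset $Z$ of balanced sets $A$ for which $\pi(A)$ has coordinate sum $1$. Say that an index $i$ is \emph{active} for $A$ if $A$ meets both $P_i$ and $Q_i$. Every $i$ with $\pi(A)_i=1$ is active. Partition $Z$ into three families:
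\begin{itemize}
\item $Z_1$ consists of the sets with exactly one active index;
\item $Z_2$ consists of the sets with at least two active indices and $\pi(A)\ne(1,1,1)$;
\item $Z_3$ consists of the sets with $\pi(A)=(1,1,1)$.
\end{itemize}
Let $(A,B,C)$ be a bad triple in $Z$ with $A\in Z_1$. Then $B+C\in K[A]$, so $\pi(B+C)$ vanishes at the two indices that are not active for $A$. Its coordinate sum is $0$, so it vanishes entirely, and $\pi(B)=\pi(C)$. We can thus apply Proposition \ref{prop-hash} to $Z$ and the indicator function of $Z_3$, with $D_A=\{0\}$ on $Z_1$ and $D_A=\F_2$ on $Z_2\cup Z_3$. This halves the weights on $Z_2\cup Z_3$.

By (\ref{eq-coset}), the fibre $Z_1\cup Z_2$ now has capacity at least $\nu(Z_1)+\nu(Z_2)/2$. The fibre $Z_3$ is a coset of the smaller space $K_0$. Every $A\in Z_3$ meets all six parts, so $\pi$ maps $K[A]$ onto the two-dimensional space of vectors with coordinate sum $0$. Hence $\dim K[A]=\dim K_0[A]+2$. Using (\ref{eq-coset}) with $K_0$ in place of $K$, we see that this fibre has capacity at least $\frac12\cdot4\cdot\nu(Z_3)$. Altogether $\Theta(Z)\ge\nu(Z)+\nu(Z_3)-\nu(Z_2)/2$, and (\ref{eq-sum}) becomes
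\begin{equation}\label{eq-gain}
\Theta(C_a)^{6m}\ge(1+a/2)^{6m}+\nu(Z_3)-\nu(Z_2)/2.
\end{equation}

It remains to evaluate the right-hand side. The subsets of even size and of odd size of an $m$-element set have $\nu$-values
\[\beta=\frac{(1+a/2)^m+(1-a/2)^m}{2}\qquad\text{and}\qquad\gamma=\frac{(1+a/2)^m-(1-a/2)^m}{2},\]
respectively. So the subsets of $P_i\cup Q_i$ meeting both parts in an even number of points have $\nu$-value $\beta^2$, and those among them for which $i$ is not active have $\nu$-value $2\beta-1$. It follows that
\[\nu(Z_3)=\gamma^6\qquad\text{and}\qquad\nu(Z_2)=3\gamma^2\big(\beta^4-(2\beta-1)^2\big).\]
As $m\to\infty$, we have $(1+a/2)^m\to2$ and $(1-a/2)^m\to1/2$, so $\beta\to5/4$ and $\gamma\to3/4$. The right-hand side of (\ref{eq-gain}) therefore tends to
\[64+\frac{729}{4096}-\frac32\cdot\frac{9}{16}\cdot\frac{49}{256}=64+\frac{135}{8192}.\]
Since $6ma=12\log2$, we conclude that
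\[\liminf_{m\to\infty}\frac{\log\Theta(C_a)}{a}\ge\frac{\log(64+135/8192)}{12\log2}=\frac12+\frac{\log(1+135/2^{19})}{12\log2}>0.50003.\]
Any sufficiently large $m$ thus gives a value of $a$ with the required property.
\end{proof}

\end{document}
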